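\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Weakly stable solutions of Serrin's problem are balls]{A short proof that weakly stable solutions of Serrin's problem are balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use truncated coordinate functions to give a short proof of the theorem of M.~Eichmair and T.~Koerber that round balls are the only weakly stable solutions of Serrin's problem.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\geq 2$. By a domain we mean a nonempty open set $\Omega\subset\mathbb{R}^n$ whose closure is a smooth, properly embedded $n$-dimensional submanifold with boundary $\partial\Omega$. Domains may be unbounded and disconnected. We write $\mu$ for the outward unit normal and $H=\operatorname{div}_{\partial\Omega}\mu$ for the mean curvature of $\partial\Omega$. A domain solves Serrin's problem if it carries a function $u\in C^\infty(\bar\Omega)$ with
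\begin{align}\label{serrin}
\begin{dcases}
\quad -\Delta u=n\quad\text{and}\quad u>0\qquad&\text{in $\Omega$},\\
\quad u=0\quad\text{and}\quad |Du|=1&\text{on $\partial\Omega$}.
\end{dcases}
\end{align}
Such a domain is said to be weakly stable if
\begin{align}\label{stability}
\int_{\partial\Omega}(n-H)\,\phi^2\leq\int_\Omega|D\phi|^2
\qquad\text{whenever $\phi\in C_c^\infty(\bar\Omega)$ and }\int_{\partial\Omega}\phi=0.
\end{align}
This is the second order condition in the volume-constrained variational problem associated with \eqref{serrin}; see \cite[Appendix A]{EK}.

The bounded connected solutions of \eqref{serrin} are the unit balls. This is due to J.~Serrin \cite{Serrin}, and a second proof is due to H.~Weinberger \cite{Weinberger}. The unbounded solutions include slabs and round cylinders, and also the periodic domains that M.~Fall, I.~Minlend, and T.~Weth \cite{FMW} have constructed in connection with a conjecture of H.~Berestycki, L.~Caffarelli, and L.~Nirenberg \cite{BCN}. In their work on minimal capillary surfaces, M.~Eichmair and T.~Koerber \cite[Proposition 31]{EKcapillary} have shown that weak stability singles out the unit disks among planar solutions whose boundary has bounded curvature. They have since removed the restrictions on dimension and curvature.

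\begin{thm}[{\cite[Theorem 2]{EK}}]\label{main}
In every dimension $n\geq2$, each weakly stable solution $\Omega$ of \eqref{serrin} is a ball of radius $1$.
\end{thm}

The proof in \cite{EK}, which is the only one we are aware of, distinguishes two cases. When the volume of $\Omega$ is infinite, a comparison of area growth and volume growth is used to remove the constraint from \eqref{stability}. Two test functions then yield a contradiction with the bound $H\leq n$, which comes from the sharp estimate $|Du|\leq 1$. When the volume is finite, Weinberger's argument, based on the Pohozaev identity and the maximum principle for $u+|Du|^2/2$, is extended to unbounded domains. A last application of \eqref{stability} shows that $\Omega$ is connected.

In this paper, we deduce Theorem \ref{main} from a single choice of test functions, with no distinction of cases. Of the a priori estimates in \cite{EK}, we keep only a crude bound for $u$ and $Du$, which we prove below. None of the steps listed in the previous paragraph is needed, and neither is Serrin's theorem.

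\subsection*{Outline of the argument}
We show directly that the vector field $Du+x$ is constant. To see the mechanism, suppose that $\Omega$ is bounded and that the barycenter of $\partial\Omega$ is the origin. The coordinate functions are then admissible in \eqref{stability}. Adding the resulting inequalities and eliminating $H$ by Green's identity gives
$$
\int_\Omega|x|^2\leq\int_\Omega|Du|^2.
$$
On the other hand, $Du+x$ is divergence free and hence orthogonal to $Du$ in $L^2(\Omega)$. Therefore,
$$
\int_\Omega|Du+x|^2=\int_\Omega|x|^2-\int_\Omega|Du|^2\leq0.
$$
For general $\Omega$, we carry out the same computation with a cutoff function at scale $\lambda$. Since $Du$ is bounded, the integrand on the left grows quadratically with the distance from the barycenter. It absorbs the errors caused by the cutoff up to a remainder of order $1/\lambda$.

The individual tools are known. Centered coordinate functions are classical test functions in eigenvalue estimates; see the work of R.~Weinstock \cite{Weinstock} and F.~Brock \cite{Brock} on the Steklov problem and that of R.~Reilly \cite{Reilly} on closed submanifolds. The bounded case above is analogous to the theorem of J.~Barbosa and M.~do Carmo \cite{BdC} on closed stable hypersurfaces of constant mean curvature. The harmonic function $u+|x|^2/2$ is a familiar measure of the deviation of $\Omega$ from a ball; see, e.g., \cite{MP}. Lemma \ref{bounds} is a version of the standard Lipschitz estimate for one-phase problems \cite{AC}, and its proof condenses those of \cite[Lemmas 3, 4, and 7]{EK}. The pointwise facts behind Lemma \ref{interior} appear in \cite[Lemmas 5 and 11]{EK}, and a related integration by parts appears in \cite[Lemma 19]{EK}; cf.~\cite{SZ}. Taking a high power of a cutoff function to offset polynomial volume growth is a common device; see, e.g., \cite[Section 1]{Niu}. Our contribution is the observation that the coordinate functions control $Du+x$ in a way that survives truncation.

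\subsection*{On the use of artificial intelligence}
The argument and the text of this paper have been produced by an A.I.~model.

\section{A gradient estimate}

From now on, $\Omega$ and $u$ satisfy \eqref{serrin}. We let $L=n\,2^{n-1}$. The letter $C$ stands for positive constants that depend on $n$ alone and may change from line to line.

We recall Harnack's inequality in the form that follows at once from the Poisson formula; see \cite[Chapter 3]{ABR}. If $h\geq 0$ is harmonic in the open ball $B_r(x)$ and continuous on its closure, then
\begin{align}\label{harnack}
h(x+t\,r\,e)\geq\frac{1-t}{(1+t)^{n-1}}\,h(x)\qquad\text{for all $t\in[0,1]$ and all unit vectors $e$.}
\end{align}

\begin{lem}[{cf.~\cite[Section 2]{EK}}]\label{bounds}
The boundary $\partial\Omega$ is nonempty, and $u\leq L$ and $|Du|\leq L$ in $\Omega$.
\end{lem}

\begin{proof}
Let $x\in\Omega$ and $r>0$ be such that $B_r(x)\subset\Omega$. The function
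$$
h(y)=u(y)+\frac12\,(|y-x|^2-r^2)
$$
is harmonic in $B_r(x)$ and agrees with $u\geq0$ on $\partial B_r(x)$. Hence $h\geq0$ in $B_r(x)$ and, in particular, $r^2\leq2\,u(x)$. We may therefore take $r$ to be maximal, so that there is a point $z\in\partial\Omega\cap\partial B_r(x)$.

The two sides of \eqref{harnack} agree at $t=0$. Comparing their derivatives there for all $e$, and using that $Dh(x)=Du(x)$, we find that
$$
r\,|Du(x)|\leq n\,h(x).
$$
For $e=(z-x)/r$, both sides of \eqref{harnack} vanish at $t=1$. Comparing their derivatives there gives
$$
0\leq 2^{1-n}\,h(x)\leq-r\,e\cdot Dh(z)=-r\,(e\cdot Du(z)+r)\leq r\,(1-r).
$$
Consequently, $r\leq1$, $|Du(x)|\leq L$, and $u(x)=h(x)+r^2/2\leq 2^{n-1}+1/2\leq L$.
\end{proof}

\section{Weak stability and the coordinate functions}

In this section, $\Omega$ is assumed to be weakly stable. We first remove the mean curvature from \eqref{stability}.

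\begin{lem}\label{interior}
If $\phi\in C_c^\infty(\bar\Omega)$ and $\int_{\partial\Omega}\phi=0$, then
$$
n\int_\Omega\phi^2\leq\int_\Omega\Big(|Du|^2\,|D\phi|^2+(|Du|^2-1)\,\phi\,\Delta\phi\Big).
$$
\end{lem}

\begin{proof}
Let $w=(|Du|^2-1)/2$. As $\Delta u$ is constant,
$$
\Delta w=|D^2u|^2\geq\frac1n\,(\Delta u)^2=n.
$$
On $\partial\Omega$, we have $w=0$, $Du=-\mu$, and $-n=\Delta u=D^2u(\mu,\mu)-H$, so that
$$
\mu\cdot Dw=-D^2u(\mu,\mu)=n-H.
$$
Green's identity and \eqref{stability} now give
$$
n\int_\Omega\phi^2\leq\int_\Omega\phi^2\,\Delta w=\int_{\partial\Omega}(n-H)\,\phi^2+\int_\Omega w\,\Delta(\phi^2)\leq\int_\Omega\Big(|D\phi|^2+w\,\Delta(\phi^2)\Big).
$$
It remains to insert $w\,\Delta(\phi^2)=(|Du|^2-1)\,(|D\phi|^2+\phi\,\Delta\phi)$.
\end{proof}

\begin{lem}\label{coordinates}
Let $\eta\in C_c^\infty(\mathbb{R}^n)$ and $b\in\mathbb{R}^n$ satisfy $\int_{\partial\Omega}\eta\,(x-b)=0$. With $X=x-b$ and $Y=Du+X$,
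\begin{align}\label{key}
\int_\Omega\eta^2\,|Y|^2\leq C\int_\Omega\Big((1+|X|)\,|\eta\,D\eta|+|X|^2\,\big(|D\eta|^2+|\eta\,\Delta\eta|\big)\Big).
\end{align}
\end{lem}

\begin{proof}
Denote the integral on the right side of \eqref{key} by $E$. Lemma \ref{interior} applies to each of the components $\phi_1,\dots,\phi_n$ of $\eta\,X$. We compute
\begin{align*}
\sum_{i=1}^n|D\phi_i|^2&=n\,\eta^2+2\,\eta\,X\cdot D\eta+|X|^2\,|D\eta|^2\qquad\text{and}\\
\sum_{i=1}^n\phi_i\,\Delta\phi_i&=2\,\eta\,X\cdot D\eta+|X|^2\,\eta\,\Delta\eta.
\end{align*}
Adding the $n$ inequalities, dividing by $n$, and using that $|Du|\leq L$, we obtain
\begin{align}\label{first}
\int_\Omega\eta^2\,(|X|^2-|Du|^2)\leq C\,E.
\end{align}
Next, we apply the divergence theorem to $\eta^2\,u\,Y$, which vanishes on $\partial\Omega$. Since $\operatorname{div}Y=0$, $0<u\leq L$, and $|Y|\leq L+|X|$,
\begin{align}\label{second}
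\int_\Omega\eta^2\,Du\cdot Y=-2\int_\Omega u\,\eta\,D\eta\cdot Y\leq C\,E.
\end{align}
In view of the identity $|Y|^2=|X|^2-|Du|^2+2\,Du\cdot Y$, the estimates \eqref{first} and \eqref{second} imply \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounds}, we can translate $\Omega$ so that $0\in\partial\Omega$. Fix $\chi\in C_c^\infty(B_2(0))$, depending only on $n$, with $0\leq\chi\leq1$ and $\chi=1$ in $B_1(0)$. For $\lambda\geq1$, let
$$
\zeta(x)=\chi(x/\lambda),\qquad\eta=\zeta^{n+2},\qquad\text{and}\qquad b_\lambda=\frac{\int_{\partial\Omega}\eta\,x}{\int_{\partial\Omega}\eta}.
$$
Lemma \ref{coordinates} applies with $X=x-b_\lambda$ and $Y=Du+X$. As $|b_\lambda|\leq2\,\lambda$, we have $|X|\leq4\,\lambda$ in $B_{2\lambda}(0)$. Moreover,
$$
|X|\leq L+|Y|,\qquad|D\eta|\leq C\,\lambda^{-1}\,\zeta^{n+1},\qquad\text{and}\qquad|\Delta\eta|\leq C\,\lambda^{-2}\,\zeta^{n}.
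$$
Thus, by \eqref{key}, there is a constant $K>0$ depending only on $n$ such that
\begin{align}\label{absorb}
\int_\Omega\zeta^{2n+4}\,|Y|^2\leq\int_{\Omega\cap B_{2\lambda}(0)}g\qquad\text{where}\qquad g=\frac K\lambda\,\zeta^{2n+2}\,(1+|Y|).
\end{align}
We estimate $g$ at a point $x\in\Omega\cap B_{2\lambda}(0)$.
\begin{itemize}
\item[$\circ$] If $|Y|\geq1$ and $\zeta^2\geq4\,K/\lambda$, then $g\leq\frac12\,\zeta^{2n+4}\,|Y|^2$.
\item[$\circ$] If $|Y|<1$, then $g\leq2\,K/\lambda$ and $x\in B_{L+1}(b_\lambda)$.
\item[$\circ$] If $\zeta^2<4\,K/\lambda$, then $g\leq C\,\lambda^{-n-1}$, because $|Y|\leq L+4\,\lambda$.
\end{itemize}
Points of the first kind contribute at most half of the left side of \eqref{absorb}, which is finite. The remaining points contribute at most
$$
2\,K\,\lambda^{-1}\,|B_{L+1}(b_\lambda)|+C\,\lambda^{-n-1}\,|B_{2\lambda}(0)|\leq C\,\lambda^{-1}.
$$
Since $\zeta=1$ in $B_\lambda(0)$, we arrive at
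$$
\int_{\Omega\cap B_\lambda(0)}|Du+x-b_\lambda|^2\leq\frac C\lambda.
$$

For every $R>0$, the constant vector fields $b_\lambda$ therefore converge to $Du+x$ in $L^2(\Omega\cap B_R(0))$ as $\lambda\to\infty$. A limit of constants is constant, so there is a single $b\in\mathbb{R}^n$ with $Du=b-x$ on all of $\bar\Omega$. By Lemma \ref{bounds}, $\Omega$ is bounded, and by \eqref{serrin}, $\partial\Omega\subset\partial B_1(b)$. Each of the connected sets $B_1(b)$ and $\mathbb{R}^n\setminus\bar B_1(b)$ is thus either contained in $\Omega$ or disjoint from it. As $\Omega$ is bounded, open, and nonempty, $\Omega=B_1(b)$.
\end{proof}

\end{document}
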